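\documentclass[12pt]{amsart}
\usepackage[margin=75pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\eps{\varepsilon}

\begin{document}
\title[Prime number theorem for analytic skew products]{A short proof of the prime number theorem for analytic skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} proved that every orbit of a uniquely ergodic skew product $(x,y)\mapsto(x+\alpha,y+g(x))$, with $g$ real-analytic of zero mean, is equidistributed in $\T^2$ along the primes. We give a short proof based on Vinogradov's method and van der Corput's derivative test. It also shows that, with no ergodicity assumption, the averages along primes and the ordinary Birkhoff averages differ by $o(1)$, uniformly in the starting point.
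\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a continuous map of a compact metric space and let $f$ be a continuous function on that space. By theorems of Bourgain \cite{Bo} and Wierdl \cite{Wi}, the averages
$$
\frac1N\sum_{p\leq N}f(T^px)\log p
$$
over the primes converge almost everywhere for each invariant measure. Convergence at \emph{every} point is known for few systems. The classical case is that of rotations, due to Vinogradov \cite{Vi}, and Green and Tao \cite{GT} treated nilsystems. This paper concerns the skew products
$$
T_{\alpha,g}:\T^2\to\T^2,\qquad T_{\alpha,g}(x,y)=(x+\alpha,\,y+g(x)),
$$
for which Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} obtained the following result.

\begin{theorem}[\cite{KLR}]\label{thm:main}
Let $\alpha$ be irrational and let $g:\R\to\R$ be real-analytic, $1$-periodic and of zero mean. Suppose that $T_{\alpha,g}$ is uniquely ergodic. Then, for every continuous $f:\T^2\to\C$,
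$$
\lim_{N\to\infty}\frac1N\sum_{p\leq N}f(T_{\alpha,g}^p(x,y))\log p=\int_{\T^2}f
$$
uniformly in $(x,y)\in\T^2$.
\end{theorem}

Our purpose is to give a short proof. We deduce Theorem \ref{thm:main} from a statement in which ergodicity plays no part. As usual, $\Lambda$ is the von Mangoldt function.

\begin{theorem}\label{thm:compare}
Let $\alpha$ be irrational and let $g:\R\to\R$ be real-analytic, $1$-periodic and of zero mean. Then, for every continuous $f:\T^2\to\C$,
$$
\lim_{N\to\infty}\ \sup_{(x,y)\in\T^2}\Big|\frac1N\sum_{n\leq N}(\Lambda(n)-1)f(T_{\alpha,g}^n(x,y))\Big|=0.
$$
\end{theorem}

This also gives the converse of Theorem \ref{thm:main}, which was predicted in \cite{KLR}.

\begin{corollary}\label{cor:converse}
Let $\alpha$ and $g$ be as in Theorem \ref{thm:compare}. If every orbit of $T_{\alpha,g}$ is equidistributed in $\T^2$ along the primes, then $T_{\alpha,g}$ is uniquely ergodic.
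\end{corollary}

Let us compare the two proofs. The argument of \cite{KLR} distinguishes six cases and rests on three substantial results established there:
\begin{itemize}
\item two hybrid versions of Huxley's theorem on primes in almost all short intervals;
\item an extension, to intervals of length $N^{2/3-\eta}$, of the estimate of Matom\"aki and Shao \cite{MS} for polynomial phases over primes;
\item an ergodic theorem along reduced residue classes, proved by sieve methods and Nazarov's inequality.
\end{itemize}
The second can now be replaced by a theorem of Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}. We know of no other simplification.

The proof below has two cases. It uses neither of the first two results, nor \cite{MSTT}, and what it needs in place of the third follows in a few lines. Apart from textbook material we quote only the original theorem of Matom\"aki and Shao and the Siegel--Walfisz theorem in short intervals. Both are also quoted in \cite{KLR}, and we need them only when $\alpha$ is very close to a rational with denominator at most a power of $\log N$.

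The main point is that for all other $\alpha$ Vinogradov's method applies directly. It was set aside in \cite{KLR} because it calls for bounds on
$$
\sum_{n}f(T_{\alpha,g}^{mn}(x,y))\overline{f(T_{\alpha,g}^{m'n}(x,y))}
$$
with $m,m'$ as large as a power of $N$. Such bounds are, however, needed only for most $m$, and only after a small part of the base circle has been discarded. In that form they follow from van der Corput's derivative test.

Several ideas are borrowed. From \cite{KLR} we take the local approximation of an orbit by a periodic sequence times a polynomial phase, its combination with \cite{MS}, and the use of the fact that a trigonometric polynomial with $o(\log q)$ terms is rarely very small. For this last fact we replace Nazarov's inequality by Mahler's application of Jensen's formula \cite{Ma}. The splitting of the Fourier series in Section \ref{sec:cocycles} goes back to the work of Liu and Sarnak \cite{LS} on M\"obius disjointness. So does the plan of treating small phases by Fourier expansion and large ones by bilinear sums. Our use of van der Corput's test along progressions on which a rotation moves slowly is in the spirit of the work of Berend and Kolesnik \cite{BK} on oscillating sequences.

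\section{Outline of the proof}

It suffices to treat the characters $f(x,y)=e(bx+cy)$. Given $N$, choose a reduced fraction $a/q$ with $q\leq N^{3/4}$ and $|q\alpha-a|\leq N^{-3/4}$. Up to a constant factor and a small error, we have for $n\leq N$
$$
f(T_{\alpha,g}^n(x,y))\approx\Psi(x+n\alpha)\,e(\sigma(n)),\qquad \Psi(t)=e(bt+\psi(t)).
$$
Here $\psi$ is a trigonometric polynomial of degree $O(\log q)$ and size $O(q)$. The slowly varying function $\sigma$ comes from the frequencies of $g$ that are divisible by $q$. Put $B=2^{120}$; we make no attempt to optimize constants.

\subsection{The case $q\geq(\log N)^B$}
Here $\sigma$ is negligible. If $\psi$ is smaller than a small power of $q$, we expand $\Psi$ in a Fourier series. Otherwise we discard the small set on which $\psi^{(100)}$ is far below its maximum, and estimate sums of the shape $\sum_n\Psi(nm\alpha)\overline{\Psi(nm'\alpha)}$. For most $m$ there is a step $s$ for which $\|sm\alpha\|$ has a prescribed small size and $\|sm'\alpha\|$ is much smaller. Along short progressions of step $s$, the $100$th derivative of the phase is governed by the first factor alone, and van der Corput's test gives cancellation.

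\subsection{The case $q<(\log N)^B$}
On intervals of length about $N^{7/10}$, the sequence $\Psi(x+n\alpha)$ is essentially $q$-periodic and $\sigma$ is essentially a polynomial. The theorem of Matom\"aki and Shao then leaves us to compare the average of $\Psi(x+an/q)$ over the reduced residues modulo $q$ with its average over all residues. This needs no new work. By the Siegel--Walfisz theorem, the former is an average over the primes up to $\exp(q^{1/B})$, and at that height the first case applies.

\subsection*{Plan of the paper}
Section \ref{sec:cocycles} constructs $\psi$ and $\sigma$, and Section \ref{sec:lemmas} collects known results. Section \ref{sec:vin}, the core of the paper, handles the first case. Sections \ref{sec:reduced} and \ref{sec:poly} contain the two steps of the second case. The results of the introduction are proved in Section \ref{sec:proof}.

\subsection*{Notation}
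We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. By $m\sim M$ we mean $M\leq m<2M$. For a $d$-periodic $u:\Z\to\C$ we put
$$
\E_d\,u=\frac1d\sum_{n\leq d}u(n),\qquad \E_d^*\,u=\frac1{\varphi(d)}\sum_{\substack{n\leq d\\(n,d)=1}}u(n).
$$
A statement containing the weight $\lambda$ is asserted both for $\lambda=\Lambda$ and for $\lambda=1$.

We fix $\alpha$ and $g$ as in Theorem \ref{thm:compare}, and integers $b,c$. Implied constants, and the meaning of ``large'', may depend on these data. They never depend on $x$, $y$, $q$ or $N$.

\section{Properties of analytic cocycles}\label{sec:cocycles}

Write $cg(t)=\sum_{m\neq0}g_me(mt)$. Then $g_{-m}=\overline{g_m}$, and $g_m\ll e^{-\tau|m|}$ for some fixed $\tau>0$. We will often use the following consequence of the triangle inequality: if $\xi\in\R$ and $(a,q)=1$, then
\begin{equation}\label{eq:spacing}
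\|m\xi\|\geq\frac1{2q}\qquad\text{whenever}\quad q\nmid m\quad\text{and}\quad|m|\,\Big|\xi-\frac aq\Big|\leq\frac1{2q}.
\end{equation}

Call $q\in\N$ a \emph{denominator} if $|\alpha-a/q|\leq q^{-2}$ for some $a$ coprime to $q$. To a large denominator $q$ we attach
$$
D=\frac2\tau\log q,\qquad\psi(t)=\sum_{0<|m|\leq D}\frac{g_m}{e(m\alpha)-1}\,e(mt),\qquad\Psi(t)=e(bt+\psi(t)).
$$
The function $\psi$ is real-valued. Since $D\leq q/2$, \eqref{eq:spacing} gives
\begin{equation}\label{eq:psisize}
\|\psi^{(j)}\|_\infty\ll_jq\qquad(j\geq0).
\end{equation}
By Dirichlet's theorem we may also fix a reduced fraction $a'/r$ with
\begin{equation}\label{eq:r}
1\leq r\leq2D,\qquad\Big|\alpha-\frac{a'}r\Big|\leq\frac1{2Dr}.
\end{equation}
The objects $D,\psi,\Psi,r$ depend only on $q$. We have $r\ll\log q$, and $r\to\infty$ as $q\to\infty$ because $\alpha$ is irrational. Our final saving will be $1/r$.

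\begin{lemma}\label{lem:approx}
Let $N$ be large and $Q=N^{3/4}$. Suppose that $\alpha=a/q+\beta$ with $(a,q)=1$, $1\leq q\leq Q$ and $|\beta|\leq1/(qQ)$. For every $x\in\T$ there is a smooth $\sigma:\R\to\R$ with
\begin{equation}\label{eq:sigma}
\sigma(0)=0,\qquad\|\sigma^{(j)}\|_\infty\ll_je^{-\tau q/2}Q^{1-j}\quad(j\geq1),
\end{equation}
such that, for all $n\leq N$,
$$
c\sum_{0\leq j<n}g(x+j\alpha)=\psi(x+n\alpha)-\psi(x)+\sigma(n)+O(1/q).
$$
\end{lemma}

\begin{proof}
Note that $q$ is a denominator, and that it is large because $\alpha$ is irrational. The left-hand side equals
$$
\sum_{m\neq0}g_me(mx)\frac{e(mn\alpha)-1}{e(m\alpha)-1}.
$$
The terms with $|m|\leq D$ give $\psi(x+n\alpha)-\psi(x)$. Those with $|m|>Q/2$ contribute $\ll Ne^{-\tau Q/2}\ll1/q$. Those with $D<|m|\leq Q/2$ and $q\nmid m$ contribute $\ll qe^{-\tau D}=1/q$, by \eqref{eq:spacing}. The remaining terms add up to $\sigma(n)$, where
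$$
\sigma(t)=\sum_{\substack{0<|m|\leq Q/2\\q\mid m}}g_me(mx)\frac{e(m\beta t)-1}{e(m\beta)-1}.
$$
In this sum $0<|m\beta|\leq1/2$, so $|e(m\beta)-1|\geq4|m\beta|$. Hence $\sigma^{(j)}\ll_j\sum_{|m|\geq q}|g_m||m\beta|^{j-1}$, which gives \eqref{eq:sigma}.
\end{proof}

\begin{lemma}\label{lem:small}
Let $q$ be a large denominator and $A=\|\psi^{(100)}\|_\infty$. If $2\leq V\leq A/D$, then
$$
\mathrm{Leb}\{t\in\T:|\psi^{(100)}(t)|\leq A/V\}\ll\frac{\log q}{r\log V}.
$$
\end{lemma}

\begin{proof}
Since $r\ll\log q$, we may assume that $V$ is large. By \eqref{eq:spacing} and \eqref{eq:r}, we have $\|m\alpha\|\geq1/(4D)$ whenever $|m|\leq D$ and $r\nmid m$. These frequencies contribute $O(D)$ to $\psi^{(100)}$, so
$$
\psi^{(100)}(t)=p(rt)+O(A/V)
$$
for a trigonometric polynomial $p$ of degree at most $D/r$. Thus $\|p\|_\infty\geq A/2$, and on the set in question $|p(rt)|\leq V^{-1/2}\|p\|_\infty$.

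Write $|p(t)|=C\prod_i|e(t)-z_i|$, with at most $2D/r$ factors. The $i$th factor is at most $2\max(1,|z_i|)$, and by Jensen's formula its logarithm has mean $\log\max(1,|z_i|)$. As $t\mapsto rt$ preserves Lebesgue measure on $\T$, we get
$$
\int_\T\log\frac{\|p\|_\infty}{|p(rt)|}\,dt\leq\frac{2D}r\log2.
$$
The integrand is non-negative everywhere and is at least $\frac12\log V$ on our set. The lemma follows.
\end{proof}

\section{Number theoretic lemmas}\label{sec:lemmas}

The four lemmas of this section are known. We state them in the form in which they will be used.

\begin{lemma}[Siegel--Walfisz theorem]\label{lem:SW}
Let $C\geq1$, let $X$ be large, and let $u$ be $d$-periodic with $|u|\leq1$ and $d\leq(\log X)^C$. Then
\begin{align}
\sum_{n\leq X}\Lambda(n)u(n)&=X\,\E_d^*u+O_C\big(X(\log X)^{-C}\big),\label{eq:SWlong}\\
\sum_{X<n\leq X+Y}\Lambda(n)u(n)&=Y\,\E_d^*u+O_C\big(X^{7/10}(\log X)^{-C}\big)\qquad(0\leq Y\leq X^{7/10}).\label{eq:SWshort}
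\end{align}
\end{lemma}

\begin{proof}
Split into residue classes modulo $d$; the non-reduced ones contribute $O(\log^2X)$ in total. Then \eqref{eq:SWlong} follows from \cite[Corollary 5.29]{IK}. By \cite{PPS}, the same asymptotic formula, with a saving of any power of $\log X$, holds in intervals of length $Y\geq X^{7/12+\eps}$. This gives \eqref{eq:SWshort} for $Y\geq X^{2/3}$, and for smaller $Y$ it is trivial.
\end{proof}

\begin{lemma}[Matom\"aki--Shao, Weyl]\label{lem:MS}
For all $k\in\N$ and $C\geq2$ there is $C'$ with the following property. Let $X$ be a sufficiently large integer, $H=X^{7/10}$ and $P(t)=\sum_{j=1}^k\theta_j(t-X)^j$ with $\theta_j\in\R$. If
$$
\Big|\sum_{X<n\leq X+H}\lambda(n)e(P(n))\Big|\geq\frac H{(\log X)^C},
$$
then there is a positive integer $d\leq(\log X)^{C'}$ with $\|d\theta_j\|\leq(\log X)^{C'}H^{-j}$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
For $\lambda=\Lambda$ this is \cite[Theorem 1.3]{MS}, which allows any fixed exponent above $2/3$. For $\lambda=1$ it is Weyl's inequality in the form \cite[Lemma 3.1]{MS}.
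\end{proof}

\begin{lemma}[Van der Corput's test]\label{lem:vdC}
Let $\kappa=2^{-101}$ and $J\geq2$. If $\phi:[0,J]\to\R$ is smooth and $J^{-9/8}\ll|\phi^{(100)}|\ll J^{-1}$ throughout, then $\sum_{j\leq J}e(\phi(j))\ll J^{1-\kappa}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.13]{Ti}, if $k\geq4$ and $0<\delta\leq|\phi^{(k)}|\leq h\delta$ on $[0,J]$, then
$$
\sum_{j\leq J}e(\phi(j))\ll h^{2^{2-k}}J\delta^{1/(2^k-2)}+J^{1-2^{2-k}}\delta^{-1/(2^k-2)}.
$$
Take $k=100$, $\delta\asymp J^{-9/8}$ and $h\asymp J^{1/8}$.
\end{proof}

\begin{lemma}[Vinogradov's method]\label{lem:vaughan}
Let $F:\N\to\C$ with $|F|\leq1$, and let $1/N\leq\eps\leq1$. Suppose that, with $I$ running over the subintervals of $[1,N/M]$,
\begin{align*}
\sum_{m\sim M}\max_I\Big|\sum_{n\in I}F(mn)\Big|&\ll\eps N&&(1\leq M\leq N^{1/2}),\\
\sum_{m\sim M}\max_I\Big|\sum_{n\in I}F(mn)\overline{F(m'n)}\Big|&\ll\eps N&&(N^{1/4}\leq M\leq N^{3/4},\ m'\sim M).
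\end{align*}
Then $\sum_{n\leq N}\lambda(n)F(n)\ll\eps^{1/2}N\log^4N$.
\end{lemma}

\begin{proof}
For $\lambda=1$ use the first hypothesis with $M=1$. For $\lambda=\Lambda$ use Vaughan's identity \cite[Proposition 13.4]{IK} with $U=N^{1/4}$:
$$
\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1+\Lambda_{>U}*\nu,\qquad\nu=\mu_{>U}*1,
$$
where a subscript restricts the support. The first term contributes $O(U)$. The function $\mu_{\leq U}*\Lambda_{\leq U}$ is supported in $[1,N^{1/2}]$ and bounded by $\log N$. So the next two terms contribute $O(\eps N\log^2N)$, by the first hypothesis and partial summation.

The function $\nu$ vanishes on $[1,U]$ and is bounded by the divisor function. We split the last term into $O(\log N)$ ranges $m\sim M$ with $U\leq M\leq N/U$. By the Cauchy--Schwarz inequality in $n$ and the second hypothesis,
$$
\Big|\sum_{n\leq N/M}\nu(n)\sum_{\substack{m\sim M\\m\leq N/n}}\Lambda_{>U}(m)F(mn)\Big|^2\ll\frac NM\log^3N\cdot\log^2N\cdot M\eps N=\eps N^2\log^5N.
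$$
Summing over $M$ completes the proof.
\end{proof}

\section{Sums over primes for large denominators}\label{sec:vin}

The following proposition is our main estimate. It will be applied twice, with $\xi=\alpha$ and with $\xi=a/q$.

\begin{proposition}\label{prop:main}
Let $q$ be a large denominator. Let $\xi\in\R$ satisfy $|\xi-a/q|\leq q^{-2}$ for some $a$ coprime to $q$, and let $N$ be a real number with $(\log N)^B\leq q\leq N^{3/4}$. Then, for all $x\in\T$,
$$
\sum_{n\leq N}(\Lambda(n)-1)\Psi(x+n\xi)\ll\frac Nr.
$$
\end{proposition}

Throughout this section $q,\xi,N$ are as in the proposition, and $R=q^{1/20}$. For $K\geq R$, we call a pair $(\omega_1,\omega_2)\in\T^2$ \emph{$K$-good} if
$$
\|h_1\omega_1+h_2\omega_2\|\geq\frac{R^2}K\qquad\text{for all integers }h_1,h_2\text{ with }0<|h_1|\leq R,\ |h_2|\leq R.
$$
No condition is imposed when $h_1=0$, so $\omega_2=0$ is allowed.

\subsection{Reduction to good pairs}

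\begin{lemma}\label{lem:good}
Let $G:\T\to\C$ with $|G|\leq1$, and let $1/R\leq\eps\leq1$. Suppose that
\begin{equation}\label{eq:goodsums}
\sum_{n\in I}G(n\omega_1)\ll\eps K\qquad\text{and}\qquad\sum_{n\in I}G(n\omega_1)\overline{G(n\omega_2)}\ll\eps K
\end{equation}
for all $K\geq R$, all $K$-good pairs $(\omega_1,\omega_2)$ and all intervals $I\subset[1,K]$. Then
$$
\sum_{n\leq N}\lambda(n)G(n\xi)\ll\eps^{1/2}N\log^4N.
$$
\end{lemma}

\begin{proof}
Let $1\leq M\leq N^{3/4}$ and $K=N/M$, so that $K\geq R$. Fix an integer $m'$, where either $m'=0$, or $m'\sim M$ and $M\geq N^{1/4}$. It suffices to show that $(m\xi,m'\xi)$ is $K$-good for all but $O(M/R)$ integers $m\sim M$. Indeed, bounding the sums for the exceptional $m$ trivially by $K$, we then obtain both hypotheses of Lemma \ref{lem:vaughan} for $F(n)=G(n\xi)$.

We first note that, for all $L,\delta>0$,
\begin{equation}\label{eq:count}
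\#\{\ell\in\Z:0<|\ell|\leq L,\ \|\ell\xi\|<\delta\}\ll L\delta+L/q+\delta q.
\end{equation}
To see this, observe that by \eqref{eq:spacing} the points $\ell\xi$ are $1/(2q)$-separated in $\T$ when $\ell$ runs over an interval of length $q/2$. So the count is $\ll(L/q+1)(\delta q+1)$. By \eqref{eq:spacing} again, it is zero unless $L/q>1/2$ or $\delta q>1/2$. This proves \eqref{eq:count}.

Now fix one of the $O(R^2)$ pairs $(h_1,h_2)$ in the definition of a good pair. The integer $\ell=h_1m+h_2m'$ determines $m$, and $|\ell|\leq4RM$. By \eqref{eq:count}, the number of $m\sim M$ with $\ell\neq0$ and $\|\ell\xi\|<R^2/K$ is
$$
\ll MR^3\Big(\frac MN+\frac1q+\frac qN\Big)\ll MR^3q^{-1/3}.
$$
At most one $m$ has $\ell=0$. This can happen only if $m'\neq0$, and then $1\leq MN^{-1/4}\leq Mq^{-1/3}$. Hence there are $\ll MR^5q^{-1/3}\leq M/R$ exceptional $m$ in all.
\end{proof}

As a first consequence we recover a form of Vinogradov's equidistribution theorem.

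\begin{corollary}\label{cor:lip}
If $u:\T\to\C$ satisfies $|u|\leq1$ and has Lipschitz constant $O(R^{1/4})$, then
$$
\sum_{n\leq N}\lambda(n)u(n\xi)=N\int_\T u+O\Big(\frac N{\log N}\Big).
$$
\end{corollary}

\begin{proof}
For $G(t)=e(ht)$ with $0<|h|\leq R$, the sums in \eqref{eq:goodsums} are geometric and have modulus at most $K/R^2$. Lemma \ref{lem:good} with $\eps=1/R$ gives $\sum_{n\leq N}\lambda(n)e(hn\xi)\ll R^{-1/2}N\log^4N$. By Parseval's identity $\sum_hh^2|\widehat u(h)|^2\ll R^{1/2}$, so the Cauchy--Schwarz inequality yields
$$
\sum_{h\neq0}|\widehat u(h)|\ll R^{1/4},\qquad\sum_{|h|>R}|\widehat u(h)|\ll R^{-1/4}.
$$
The non-zero frequencies of $u$ therefore contribute $\ll R^{-1/4}N\log^4N\ll N/\log N$. The zero frequency gives the main term, by the prime number theorem.
\end{proof}

\subsection{Choice of a step}

The next lemma is a quantitative form of Kronecker's theorem.

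\begin{lemma}\label{lem:step}
Let $(\omega_1,\omega_2)$ be $K$-good, let $\gamma\in\R$ and let $0<\eta\leq1/2$. If $\eta^3R$ exceeds a suitable absolute constant, then there is an integer $s$ with
$$
|s|\leq K/R,\qquad\|s\omega_1-\gamma\|\leq\eta,\qquad\|s\omega_2\|\leq\eta.
$$
\end{lemma}

\begin{proof}
Let $\Delta(t)=\eta^{-1}\max(0,1-\|t\|/\eta)$. Then $\widehat\Delta(0)=1$, $0\leq\widehat\Delta(h)\leq(\eta h)^{-2}$ for $h\neq0$, and $\sum_h\widehat\Delta(h)=1/\eta$. With $S=\lceil K/R\rceil$ we have
\begin{multline*}
\frac1{S^2}\sum_{s_1,s_2\leq S}\Delta\big((s_1-s_2)\omega_1-\gamma\big)\Delta\big((s_1-s_2)\omega_2\big)\\
=\sum_{h_1,h_2\in\Z}\widehat\Delta(h_1)\widehat\Delta(h_2)e(-h_1\gamma)\Big|\frac1S\sum_{s\leq S}e\big(s(h_1\omega_1+h_2\omega_2)\big)\Big|^2.
\end{multline*}
The terms with $h_1=0$ are non-negative, and the one with $h_1=h_2=0$ equals $1$. Among the others, those with $\max(|h_1|,|h_2|)>R$ contribute $O(\eta^{-3}R^{-1})$. In the rest the average over $s$ is $O(1/R)$ because the pair is good, so they contribute $O(\eta^{-2}R^{-2})$. The left-hand side is therefore positive, and some $s=s_1-s_2$ has the required properties.
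\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

About $\psi$ we use only that it is a real trigonometric polynomial of degree at most $D$ satisfying \eqref{eq:psisize} and Lemma \ref{lem:small}. These properties are invariant under translation, so we may take $x=0$. Put $A=\|\psi^{(100)}\|_\infty\ll q$, and recall that $r\ll\log q\leq\log N$.

Suppose first that $A\leq R^{1/4}$. Every derivative of $\psi$ vanishes somewhere on $\T$, so $\|\psi'\|_\infty\leq\|\psi''\|_\infty\leq\dots\leq A$. Thus Corollary \ref{cor:lip} applies to $u=\Psi$. Subtracting the case $\lambda=1$ from the case $\lambda=\Lambda$ gives the result.

Suppose now that $A>R^{1/4}=q^{1/80}$. Put $J=A^{1/199}$, so that
\begin{equation}\label{eq:J}
q^{2^{-14}}\leq J\ll q^{1/199},\qquad\text{and hence}\qquad R/J^9\to\infty\quad\text{as }q\to\infty.
\end{equation}
Define a cutoff $w:\T\to[0,1]$ by
$$
w(t)=\min\Big(1,\max\Big(0,\frac{|\psi^{(100)}(t)|}{AJ^{-1/8}}-1\Big)\Big).
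$$
Bernstein's inequality gives $\|\psi^{(101)}\|_\infty\leq2\pi DA$. So $w$ has Lipschitz constant at most $2\pi DJ^{1/8}\leq J^{1/4}\leq R^{1/4}$. By Lemma \ref{lem:small} with $V=J^{1/8}/2$, we have $\int_\T(1-w)\ll1/r$. Corollary \ref{cor:lip} now gives
$$
\sum_{n\leq N}(\Lambda(n)+1)(1-w(n\xi))\ll N/r,
$$
and so we may replace $\Psi$ by $G=w\Psi$. We claim that $G$ satisfies \eqref{eq:goodsums} with $\eps=J^{-\kappa}$. By Lemma \ref{lem:good} this will finish the proof, since $\eps\geq1/R$ and
$$
\eps^{1/2}\leq q^{-2^{-116}}\leq(\log N)^{-16}.
$$

Let $(\omega_1,\omega_2)$ be $K$-good and let $I\subset[1,K]$ be an interval. By \eqref{eq:J} we may apply Lemma \ref{lem:step} with $\gamma=J^{-2}$ and $\eta=J^{-3}$. It provides an integer $s$ with $|s|\leq K/R$ and real numbers $\gamma_i\equiv s\omega_i\pmod1$ such that
$$
\gamma_1\asymp J^{-2},\qquad|\gamma_2|\leq J^{-3}.
$$
Replacing $n$ by $n+js$ and averaging over $1\leq j\leq J$, we get
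\begin{equation}\label{eq:shift}
\sum_{n\in I}G(n\omega_1)\overline{G(n\omega_2)}=\frac1{\lfloor J\rfloor}\sum_{n\in I}\sum_{j\leq J}G(n\omega_1+j\gamma_1)\overline{G(n\omega_2+j\gamma_2)}+O\Big(\frac{JK}R\Big).
\end{equation}
The error term is $O(K/J)$. Fix $n$ and write $t_i=n\omega_i$. For $j\leq J$ we have $w(t_i+j\gamma_i)=w(t_i)+O(J^{-3/4})$. So the inner sum has modulus
$$
w(t_1)w(t_2)\Big|\sum_{j\leq J}e(\phi(j))\Big|+O(J^{1/4}),\qquad\phi(z)=b(\gamma_1-\gamma_2)z+\psi(t_1+z\gamma_1)-\psi(t_2+z\gamma_2).
$$
If $w(t_1)=0$, only the error term remains. Otherwise $|\psi^{(100)}(t_1)|\geq AJ^{-1/8}$. As $z$ runs over $[0,J]$, the value $\psi^{(100)}(t_1+z\gamma_1)$ changes by $O(DA/J)$, so its modulus stays between $\frac12AJ^{-1/8}$ and $A$. Now
$$
\phi^{(100)}(z)=\gamma_1^{100}\psi^{(100)}(t_1+z\gamma_1)-\gamma_2^{100}\psi^{(100)}(t_2+z\gamma_2),
$$
and $A=J^{199}$ gives $A\gamma_1^{100}\asymp J^{-1}$ and $A\gamma_2^{100}\leq J^{-101}$. Hence $J^{-9/8}\ll|\phi^{(100)}|\ll J^{-1}$ on $[0,J]$. By Lemma \ref{lem:vdC}, every inner sum in \eqref{eq:shift} is $O(J^{1-\kappa})$.

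This proves the second bound in \eqref{eq:goodsums}. The first follows from the same computation with everything involving $\omega_2$, $t_2$ or $\gamma_2$ deleted.\qed

\section{Averages along reduced residues}\label{sec:reduced}

In Proposition \ref{prop:main} the function $\Psi$ does not depend on $N$, and $\xi$ may be rational. We can therefore use the primes to sample the reduced residues modulo $q$.

\begin{corollary}\label{cor:reduced}
Let $q$ be a large denominator, $(a,q)=1$ and $x\in\T$. Then the $q$-periodic function $u(n)=\Psi(x+an/q)$ satisfies
$$
\E_q^*\,u=\E_q\,u+O(1/r).
$$
\end{corollary}

\begin{proof}
Take $N=\exp(q^{1/B})$, so that $(\log N)^B=q\leq N^{3/4}$. By \eqref{eq:SWlong} with $C=B$, and by periodicity,
$$
\frac1N\sum_{n\leq N}(\Lambda(n)-1)u(n)=\E_q^*\,u-\E_q\,u+O(1/q).
$$
The left-hand side is $O(1/r)$ by Proposition \ref{prop:main} with $\xi=a/q$.
\end{proof}

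\section{Polynomial phases in short intervals}\label{sec:poly}

We now turn Lemma \ref{lem:MS} into an asymptotic formula for polynomials with small coefficients. As in \cite{KLR}, we separate an oscillatory case from a non-oscillatory one.

\begin{proposition}\label{prop:poly}
Let $X$ be a large integer, $H=X^{7/10}$, $I=(X,X+H]$ and $2\leq q\leq(\log X)^{2B}$. Let $P(t)=\sum_{j=1}^{15}\theta_j(t-X)^j$ be real, with $|\theta_1|\leq q^{-5}$ and $|\theta_j|\leq X^{-1/2}$ for $j\geq2$. Then, for every $q$-periodic $u$ with $|u|\leq1$,
$$
\sum_{n\in I}\Lambda(n)u(n)e(P(n))=(\E_q^*\,u)\sum_{n\in I}e(P(n))+O(H/q).
$$
\end{proposition}

\begin{proof}
The function $u$ is a linear combination of the $q$ characters $e(vn/q)$, with coefficients of modulus at most $1$. So it suffices to treat $u(n)=e(vn/q)$ with the error term $O(H/q^2)$. Put
$$
\Sigma_1=\sum_{n\in I}\Lambda(n)e(vn/q+P(n)),\qquad\Sigma_2=\sum_{n\in I}e(P(n)).
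$$
If both sums have modulus below $H(\log X)^{-4B}\leq H/q^2$, there is nothing to prove.

Otherwise Lemma \ref{lem:MS} applies to one of them. Multiplying the integer it provides by $q$, we find $L=(\log X)^{O(1)}$ and a positive integer $d_0\leq L$ with $\|d_0\theta_j\|\leq LH^{-j}$ for all $j$. For $j\geq2$ we have $|d_0\theta_j|<1/2$, and hence $|\theta_j|\leq LH^{-j}$. Also $|\theta_1-\rho|\leq L/H$ for some $\rho\in d_0^{-1}\Z$. Therefore
$$
e(P(t))=e(\rho t)W(t),\qquad\text{where }|W|=1\text{ and }W'\ll L/H\text{ on }I.
$$
Let $d\leq qL$ be the denominator of $v/q+\rho$ in lowest terms. The average of $e((v/q+\rho)n)$ over the reduced residues modulo $d$ is $\mu(d)/\varphi(d)$. So \eqref{eq:SWshort}, with $C$ large enough, and partial summation give
$$
\Sigma_1=\frac{\mu(d)}{\varphi(d)}\sum_{n\in I}W(n)+O(H/q^2).
$$

If $\rho=0$, this is the required formula. Indeed, then $W=e(P)$ and $d\mid q$, and $\E_q^*\,u=\mu(d)/\varphi(d)$ because the reduced residues modulo $q$ cover those modulo $d$ evenly.

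If $\rho\neq0$, then $1/(qd)\leq|\rho|\leq2q^{-5}$. Hence $\varphi(d)\gg d^{1/2}\gg q^2$, and $\Sigma_1\ll H/q^2$. Moreover $\|\rho\|\geq1/L$, so partial summation gives $\Sigma_2\ll L^2\ll H/q^2$. The formula holds in this case too.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:compare}}\label{sec:proof}

We begin with Theorem \ref{thm:compare}. Trigonometric polynomials are dense in $C(\T^2)$ and $\sum_{n\leq N}\Lambda(n)\ll N$, so we may take $f(x,y)=e(bx+cy)$.

Let $N$ be large and $Q=N^{3/4}$. By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $1\leq q\leq Q$ and $|\beta|\leq1/(qQ)$. As $N\to\infty$ we have $q\to\infty$, and hence $r\to\infty$. By Lemma \ref{lem:approx}, for $n\leq N$,
$$
f(T_{\alpha,g}^n(x,y))=e(cy-\psi(x))F(n)+O(1/q),\qquad F(n)=\Psi(x+n\alpha)e(\sigma(n)).
$$
It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\sum_{n\leq N}(\Lambda(n)-1)F(n)\ll N/r.
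\end{equation}

\medskip
\noindent\textbf{Case A.} $q\geq(\log N)^B$. By \eqref{eq:sigma} we have $\sigma(n)\ll Ne^{-\tau q/2}\ll1/q$ for $n\leq N$. So \eqref{eq:goal} follows from Proposition \ref{prop:main} with $\xi=\alpha$.

\medskip
\noindent\textbf{Case B.} $q<(\log N)^B$. Apart from $O(N^{7/10})$ integers, whose contribution is negligible, the integers up to $N$ can be partitioned into blocks
$$
I=(X,X+H]\cap\Z,\qquad X\in\Z,\quad\sqrt N\leq X\leq N,\quad H=X^{7/10}.
$$
Fix such a block, and note that $q\leq(\log X)^{2B}$. Put $u(n)=\Psi(x+X\beta+an/q)$, and let $\sigma(X)+P(t)$ be the Taylor polynomial of $\sigma$ of degree $15$ at $X$. By \eqref{eq:psisize} and \eqref{eq:sigma}, for $n\in I$,
$$
\Psi(x+n\alpha)=u(n)+O(H/Q),\qquad\sigma(n)=\sigma(X)+P(n)+O(H^{16}/Q^{15}).
$$
Both errors are $O(N^{-1/20})$. Since $q$ is large, \eqref{eq:sigma} also shows that $P$ satisfies the hypotheses of Proposition \ref{prop:poly}. Hence
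$$
\sum_{n\in I}\Lambda(n)F(n)=(\E_q^*\,u)\sum_{n\in I}e(\sigma(n))+O(H/q).
$$
By \eqref{eq:sigma} again, $\sigma$ varies by $O(1/q)$ on any interval of length $q$. Cutting $I$ into such intervals, we find
$$
\sum_{n\in I}F(n)=(\E_q\,u)\sum_{n\in I}e(\sigma(n))+O(H/q).
$$
By Corollary \ref{cor:reduced}, the two right-hand sides differ by $O(H/r)$. Summing over the blocks gives \eqref{eq:goal}, and Theorem \ref{thm:compare} is proved.\qed

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:converse}]
The prime powers $p^k$ with $k\geq2$ contribute $O(\sqrt N)$ to $\sum_{n\leq N}\Lambda(n)$. So Theorem \ref{thm:compare} gives
$$
\frac1N\sum_{p\leq N}f(T_{\alpha,g}^p(x,y))\log p=\frac1N\sum_{n\leq N}f(T_{\alpha,g}^n(x,y))+o(1)
$$
uniformly in $(x,y)$. The map $T_{\alpha,g}$ preserves Lebesgue measure. If it is uniquely ergodic, the right-hand side tends uniformly to $\int_{\T^2}f$, which proves Theorem \ref{thm:main}.

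Conversely, suppose that the left-hand side tends to $\int_{\T^2}f$ for every continuous $f$ and every $(x,y)$. Then so do the Birkhoff averages. Integrating them against any invariant probability measure and using dominated convergence, we see that this measure is Lebesgue measure.
\end{proof}

\end{document}
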